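\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\LC}{LC}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title[Semibreak divisors and a Riemann--Kempf theorem]{Semibreak divisors and a Riemann--Kempf theorem for metric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gross, Shokrieh and T\'othm\'er\'esz proved that an effective divisor class of degree $d\le g$ on a metric graph of genus $g$ contains a semibreak divisor. We prove that a class of rank $r$ contains at least $\binom{g-d+r}{r}$ and at most $\binom gd$ of them, counted with a natural multiplicity. Both bounds are sharp. We also strengthen the pure-dimensionality of the effective locus $W_d$ by showing that it is locally homotopy Cohen--Macaulay, and we find the least possible number of spheres in the link of a class of rank $r$. These are tropical counterparts of theorems of Riemann and Kempf.
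\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Many theorems about divisors on Riemann surfaces have counterparts on metric graphs, beginning with the Riemann--Roch and Abel--Jacobi theorems (\cite{BN,GK,MZ}). This paper concerns the counterparts of two theorems of Kempf. On a compact Riemann surface of genus $g$, the variety of effective divisor classes of degree $d\le g$ is Cohen--Macaulay, and its multiplicity at a class of rank $r$ is $\binom{g-d+r}{r}$ (\cite{Kempf}, \cite[Chapter VI]{ACGH}). For $d=g-1$ the second statement is Riemann's singularity theorem.

Let $\Gamma$ be a metric graph of genus $g$, let $0\le d\le g$, and let $W_d\subseteq\Pic^d(\Gamma)$ be the locus of effective classes. A \emph{marking} of a divisor $D=(p_1)+\dots+(p_d)$ is a choice of disjoint open edge segments $e_1,\dots,e_d$ with $p_i\in\overline{e_i}$ whose removal leaves $\Gamma$ connected. The divisors of degree $g$ that have a marking are the \emph{break divisors}, and each class of degree $g$ contains exactly one (\cite{MZ,ABKS}). An effective divisor dominated by a break divisor is called \emph{semibreak}. The main theorem of Gross, Shokrieh and T\'othm\'er\'esz \cite[Theorem A]{GST} says that each class in $W_d$ contains at least one semibreak divisor. They deduce that $W_d$ has pure dimension $d$, a fact later used in the tropical Poincar\'e formula \cite{GS}.

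We show that their theorem is the rank zero case of a Riemann--Kempf theorem. An oriented edge segment $e$ defines a linear form $\pi(e)$ on $H_1(\Gamma,\RR)$. Define the \emph{multiplicity} $m(D)$ of an effective divisor to be the dimension of the span of the vectors $\pi(e_1)\wedge\dots\wedge\pi(e_d)$, taken over all markings of $D$. It is positive exactly when $D$ is semibreak, and it equals $1$ for break divisors and for semibreak divisors that avoid the branch points.

\medskip
\noindent{\bf Theorem A.} If $[D]\in W_d$ has rank $r$, then
\[
\binom{g-d+r}{r}\ \le \sum_{D'\in|D|}m(D')\ \le\ \binom gd\,.
\]

See Proposition~\ref{prop:upper} and Theorem~\ref{thm:main}.
\medskip

The lower bound is the main point. It also lets us prescribe the points that complete a semibreak divisor to a break divisor.

\medskip
\noindent{\bf Theorem B.} Let $(p_1)+\dots+(p_g)$ be any break divisor, and let $[D]\in W_d$ have rank $r$. There are at least $\binom{g-d+r}{r}$ sets $B\subseteq\{1,\dots,g\}$ such that $D_B+\sum_{i\in B}(p_i)$ is a break divisor for some $D_B\in|D|$. Every semibreak divisor in $|D|$ arises in this way, and any two are linked by a sequence of such sets in which one element is exchanged at a time.

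\smallskip
See Theorem~\ref{thm:exchange}.
\medskip

Behind these results is a description of the local topology of $W_d$, of which pure-dimensionality is the first consequence.

\medskip
\noindent{\bf Theorem C.} $W_d$ is locally homotopy Cohen--Macaulay: in any triangulation of $W_d$ by affine simplices, the link of a simplex of dimension $s\ge0$ is homotopy equivalent to a wedge of spheres of dimension $d-s-1$.

\smallskip
See Theorem~\ref{thm:CM}.

\medskip
\noindent{\bf Theorem D.} If $d<g$ and $[D]\in W_d$ has rank $r$, then the number of spheres in the link of $[D]$ is at least
\[
\sum_{j=0}^r2^j\binom{g-d-1+j}{j}\,.
\]

See Theorem~\ref{thm:main}.
\medskip

For instance, near a class of rank $r$ the theta divisor $W_{g-1}$ cuts $\Pic^{g-1}(\Gamma)$ into at least $2^{r+1}$ regions. When $d<g$, Clifford's inequality gives $2r\le d$. Our bounds are optimal in this whole range. Unlike in Kempf's theorem, they cannot be replaced by a formula that recovers the rank.

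\medskip
\noindent{\bf Theorem E.}
\begin{itemize}
\item[(a)] Whenever $0\le 2r\le d<g$, some class of degree $d$ and rank $r$ on some graph of genus $g$ attains the lower bounds of both Theorem A and Theorem D.
\item[(b)] The upper bound of Theorem A is attained for all $0\le d\le g$.
\item[(c)] The germ of $W_d$ at $[D]$ does not determine the rank of $D$.
\end{itemize}

See Theorem~\ref{thm:sharp}.
\medskip

The global homotopy type of $W_d$ was found by Shen \cite{Shen}, who applied Smale's mapping theorem to the contractible linear systems of \cite{HMY}. We borrow this step. On the local side, Hacking \cite{Hacking} proved that the reduced rational homology of the links of certain tropicalizations is concentrated in top degree. Morse theory with \emph{half-links} is used by Adiprasito and Bj\"orner \cite{AB} for Bergman fans, and by Hiatt, Simpson, Wang and Wu \cite{HSWW} under a form of Hacking's hypothesis. The latter paper also shows that links of tropical varieties need not be wedges of spheres. We make no smoothness or realizability assumption.

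Our proof has two parts. First we show that generic half-links of $W_d$ are highly connected. For this we lift a linear function to a space of chip configurations and perturb it so that it orients at least one edge out of every vertex. The second part is a general statement about cones with this property. If $D$ has rank $r$, the local cone of $W_d$ at $[D]$ contains all coordinate subspaces of dimension $r$. We encode the cone in a cellular complex of line bundles on $\PP^r$, in the manner of Bayer and Sturmfels \cite{BS}, and estimate its size by a cohomological argument modelled on one of Gruson, Lazarsfeld and Peskine \cite{GLP}. The existence theorem of \cite{GST} is not used.

\medskip
\noindent{\em Structure of the paper.}
Notation and topological tools are collected in \S\ref{sec:defs}. In \S\ref{sec:mult} we study multiplicities and prove the upper bound in Theorem A. The two parts of the main argument occupy \S\ref{sec:half} and \S\ref{sec:cones}. Theorems A to D are completed in \S\ref{sec:main}, and Theorem E is proved in \S\ref{sec:sharp}.

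\section{Definitions and background}\label{sec:defs}

\subsection{Metric graphs and divisors}
Throughout, $\Gamma$ is a compact connected metric graph of genus $g\ge1$, and $[n]=\{1,\dots,n\}$. Models of $\Gamma$ are taken to be loopless, and an \emph{open edge segment} is an open edge of some model. The set of effective divisors linearly equivalent to $D$ is $|D|$. If $|D|\neq\emptyset$, the \emph{rank} of $D$ is the largest $r$ such that $|D-E|\ne\emptyset$ for all effective $E$ of degree $r$.

Let $G$ be a model. An oriented edge $e$ has tail $e^-$, head $e^+$ and length $\ell_e$. Let $M$ be the space of real $1$-chains on $G$. For $t\in M$, the coefficient $t_e$ changes sign when $e$ is reversed. A set $I$ of edges spans a subspace $\RR^I\subseteq M$.

Put $U=H_1(\Gamma,\RR)^*$, and let $\pi\colon M\to U$ be the linear map with $\pi(e)(\gamma)=\gamma_e$. It is surjective, and its kernel is spanned by the vectors
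\[
\delta_v=\sum_{e^-=v}e\qquad(v\in V(G))\,,
\]
whose only relation is $\sum_v\delta_v=0$. The vectors $\pi(e)$, $e\in I$, are linearly independent if and only if deleting $I$ leaves $G$ connected.

The group $\Lambda=\{\sum_e\gamma_e\ell_e\,e:\gamma\in H_1(\Gamma,\ZZ)\}\subseteq M$ is mapped isomorphically by $\pi$ onto a lattice in $U$. The Abel--Jacobi theorem \cite{MZ} identifies $\Pic^0(\Gamma)$ with $U/\pi(\Lambda)$, in such a way that sliding a chip a distance $a$ along $e$ adds $a\pi(e)$ to the class of a divisor.

\subsection{Polyhedral topology}
A \emph{polyhedral set} in a real vector space is a locally finite union of closed convex polyhedra. A \emph{cone} is a nonempty finite union of closed convex polyhedral cones. Every cone is the support of a simplicial fan. The \emph{link} of a cone $C$ is $(C\setminus\{0\})/\RR_{>0}$. For a linear function $\eta$ we write
\[
C^\eta=C\cap\{\eta<0\}\,,
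\]
and we call this space a \emph{half-link}, as only its homotopy type matters. The \emph{local cone} of a polyhedral set $Y$ at $y\in Y$ is
\[
\LC_yY=\{u: y+\epsilon u\in Y\text{ for all small }\epsilon>0\}\,,
\]
and its link is the link of $y$ in $Y$. The word \emph{generic} means `outside a finite union of proper linear subspaces'.

Every space is $(-2)$-connected, and $(-1)$-connected means nonempty. The join of an $a$-connected and a $b$-connected complex is $(a+b+2)$-connected. A $(k-1)$-connected complex of dimension at most $k$ is homotopy equivalent to a wedge of $k$-spheres, where the empty set counts as one $(-1)$-sphere. See \cite{Bjorner} for these facts. We also use the following standard tools.

\begin{itemize}
\item[(T1)] If $Y$ is a finite geometric simplicial complex, then $Y\cap\{\eta<a\}$ and $Y\cap\{\eta\le a\}$ deformation retract onto the subcomplexes spanned by the vertices they contain. Likewise, if $C$ is a simplicial fan, then $C^\eta$ deformation retracts onto the simplicial complex spanned by the rays on which $\eta<0$. These retractions respect subcomplexes.
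\item[(T2)] Consequently $(C\times C')^\eta$ is homotopy equivalent to the join $C^\eta*C'^\eta$. In particular, $C^\eta$ is contractible if $C$ is invariant under translation along a line on which $\eta\neq0$.
\item[(T3)] (Morse lemma, cf.\ \cite{BB}.) Suppose that $\eta$ is injective on the vertices of $Y$, and build $Y$ by adding them in increasing order. Adding $y$ attaches a cone over a subcomplex which, by (T1), is homotopy equivalent to $(\LC_yY)^\eta$. If this space is $k$-connected, the step is a $(k+1)$-connected inclusion.
\item[(T4)] (Smale \cite{Smale}.) A piecewise linear surjection of compact polyhedra with contractible fibers is a homotopy equivalence.
\end{itemize}

\section{Multiplicities of semibreak divisors}\label{sec:mult}

Overlapping edge segments define the same vector of $U$ up to sign. Hence segments $e_i$ with $p_i\in\overline{e_i}$ form a marking of $(p_1)+\dots+(p_d)$ if and only if the vectors $\pi(e_i)$ are linearly independent.

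\begin{Definition}
Let $D$ be an effective divisor of degree $d\le g$.
\begin{itemize}
\item[(i)] $F(D)\subseteq\bigwedge^dU$ is the span of the vectors $\pi(e_1)\wedge\dots\wedge\pi(e_d)$, over all markings of $D$. The \emph{multiplicity} of $D$ is $m(D)=\dim F(D)$.
\item[(ii)] $F[D]=\sum_{D'\in|D|}F(D')$.
\end{itemize}
\end{Definition}

Fix a break divisor $P=(p_1)+\dots+(p_g)$ and an oriented marking $f_1,\dots,f_g$ of it. Then $\pi(f_1),\dots,\pi(f_g)$ is a basis of $U$. For $B\subseteq[g]$ put
\[
P_B=\sum_{i\in B}(p_i)\,,\qquad \omega_B=\bigwedge_{i\in B}\pi(f_i)\,.
\]

\begin{Lemma}\label{lem:complete}
Let $D$ be effective of degree $d\le g$.
\begin{itemize}
\item[(a)] If $|B|=g-d$ and $F(D)\wedge\omega_B\ne0$, then $D+P_B$ is a break divisor.
\item[(b)] $D$ is semibreak if and only if $m(D)>0$, and in that case a set $B$ as in (a) exists.
\end{itemize}
\end{Lemma}

\begin{proof}
In (a), some marking of $D$ together with the $f_i$, $i\in B$, gives a basis of $U$, and hence a marking of $D+P_B$. For (b), a semibreak divisor inherits a marking from a break divisor that dominates it. Conversely, if $F(D)\neq0$, then (a) applies to some $B$, because the pairing $\bigwedge^dU\times\bigwedge^{g-d}U\to\bigwedge^gU$ is perfect.
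\end{proof}

\begin{Proposition}\label{prop:upper}
For $[D]\in W_d$ we have $\sum_{D'\in|D|}m(D')=\dim F[D]\le\binom gd$.
\end{Proposition}

\begin{proof}
The maps $\omega\mapsto\omega\wedge\omega_B$ with $|B|=g-d$ are linear coordinates on $\bigwedge^dU$. Suppose that one of them is nonzero on both $F(D')$ and $F(D'')$, where $D',D''\in|D|$. Then $D'+P_B$ and $D''+P_B$ are linearly equivalent break divisors, so $D'=D''$ by \cite[Theorem 1.1]{ABKS}. The spaces $F(D')$ thus involve pairwise disjoint sets of coordinates, and their sum is direct.
\end{proof}

\section{Half-links of effective loci}\label{sec:half}

Fix $0\le d\le g$, a model $G$, and a divisor $D_0$ of degree $d$ supported on $V(G)$. We work with the lift
\[
\widetilde W=\{x\in U:[D_0]+x\in W_d\}\,.
\]

\subsection{A complex of chip configurations}
For $t\in M$, let $I(t)$ be the set of edges with $t_e\notin\ell_e\ZZ$. Define a divisor $D_t$ as follows. It has one chip on each $e\in I(t)$, at distance $t_e-\ell_e\lfloor t_e/\ell_e\rfloor$ from $e^-$, and no other chips on open edges. At a vertex $v$,
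\begin{equation}\label{eq:Dt}
D_t(v)=D_0(v)+\sum_{e^+=v}\lfloor t_e/\ell_e\rfloor\,,
\end{equation}
where all edges at $v$ are oriented towards $v$. As $t_e$ increases from one multiple of $\ell_e$ to the next, one chip travels from $e^-$ to $e^+$. So $D_t$ has degree $d$, and $[D_t]=[D_0]+\pi(t)$. Let
\[
X=\{t\in M: D_t\text{ is effective}\}\,.
\]
The hyperplanes $t_e\in\ell_e\ZZ$ divide $M$ into boxes, and $X$ is a union of closed boxes of dimension at most $d$. By \eqref{eq:Dt}, for $t\in X$ we have
\begin{equation}\label{eq:coneX}
\LC_tX=\RR^{I(t)}\times\bigcup_J\ \sum_{e\in J}\RR_{\ge0}\,e\,.
\end{equation}
Here $J$ runs over the sets of oriented edges outside $I(t)$ that use each edge at most once and contain at most $D_t(v)$ edges with tail $v$, for every vertex $v$.

\begin{Lemma}\label{lem:fibers}
The map $\pi\colon X\to U$ is proper, has image $\widetilde W$, and has contractible fibers over $\widetilde W$.
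\end{Lemma}

\begin{proof}
We have $D_t=D_{t'}$ if and only if $t-t'\in\Lambda$. Only finitely many effective divisors of degree $d$ are supported on $V(G)$, so $X$ consists of finitely many boxes modulo $\Lambda$. This gives properness.

Two chips on one open edge can be moved apart at equal speeds, without changing the class, until one reaches a vertex. So every class in $W_d$ contains an effective divisor with at most one chip on each open edge. Since $G$ is connected, that divisor is of the form $D_t$. As $X$ is $\Lambda$-invariant, we get $\pi(X)=\widetilde W$.

For the fibers we use tropical convexity, as in \cite{HMY}. Let $t\in X$ and $h\in\RR^{V(G)}$. Then $t+\sum_vh_v\delta_v\in X$ if and only if
\[
D_0(v)+\sum_{e^+=v}\big\lfloor(t_e+h_{e^-}-h_v)/\ell_e\big\rfloor\ge0\qquad\text{for all }v\,.
\]
The left side is nondecreasing in $h_w$ for $w\neq v$, so the set of solutions is closed under coordinatewise maximum. It contains the constants. The fiber through $t$ is the set of solutions with $\max_vh_v=0$. It is contracted by $h\mapsto\max(h,\theta\min_vh_v)$, as $\theta$ goes from $1$ to $0$.
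\end{proof}

\subsection{Connectivity of half-links}

\begin{Definition}\label{def:index}
A polyhedral set $Y$ has \emph{index $d$} if $\dim Y\le d$ and the following holds. For every $y\in Y$ and every linear subspace $T$ with $\LC_yY+T=\LC_yY$, the half-link $(\LC_yY)^\xi$ is $(d-\dim T-2)$-connected for generic $\xi\in T^\perp$.
\end{Definition}

\begin{Remark}\label{rmk:hereditary}
In this situation the cone $(\LC_yY)/T$ has index $d-\dim T$, because its local cones are the quotients by $T$ of the local cones of $Y$ at points near $y$.
\end{Remark}

\begin{Theorem}\label{thm:index}
$\widetilde W$ has index $d$.
\end{Theorem}

\begin{proof}
By Lemma~\ref{lem:fibers}, $\widetilde W$ is a polyhedral set of dimension at most $d$. Suppose that $C=\LC_x\widetilde W$ is invariant under a subspace $T$ of dimension $s$. We may assume $s<d$, so that $T^\perp\ne0$.

Moving $x$ slightly within $x+T$ does not change $C$. Only finitely many boxes of $X$ have images near $x$, so we may assume that $x$ avoids those images whose affine span does not contain $x+T$. Then
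\begin{equation}\label{eq:transverse}
T\subseteq\pi(\RR^{I(t)})\qquad\text{for all }t\in X\cap\pi^{-1}(x)\,.
\end{equation}
Choose a complement $N$ of $T$ in $U$, and put $\widetilde N=\pi^{-1}(N)$. Let $\Pi$ be a polytope that is a neighborhood of $0$ in $N$, so small that $\widetilde W\cap(x+\Pi)=x+(C\cap\Pi)$. Triangulate the compact polyhedron
\[
Y=X\cap\pi^{-1}(x+\Pi)\,.
\]
A generic $\xi\in T^\perp$ is nonzero, and does not vanish on $\pi(t)-x$ for any vertex $t$ of $Y$ with $\pi(t)\ne x$. Fix such a $\xi$. Let $Y_<$ and $Y_\le$ be the subcomplexes spanned by the vertices with $\xi\pi(t)<\xi(x)$ and with $\xi\pi(t)\le\xi(x)$, respectively. By (T1), (T4) and Lemma~\ref{lem:fibers}, for small $\epsilon>0$ we have
\[
Y_\le\simeq C\cap\Pi\cap\{\xi\le0\}\,,\qquad Y_<\simeq C\cap\Pi\cap\{\xi\le-\epsilon\}\simeq C^\xi\,.
\]
So $Y_\le$ is contractible, and it suffices to show that the pair $(Y_\le,Y_<)$ is $(d-s-1)$-connected.

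Choose an oriented edge $e_0$ with $\xi\pi(e_0)<0$, and let $q=e_0^-$. The vectors $\delta_v$, $v\ne q$, are linearly independent and $\xi\pi$ vanishes on them. Hence there are generic linear functions $\eta$ on $M$, arbitrarily close to $\xi\pi$, with
\begin{equation}\label{eq:eta}
\eta(\delta_v)<0\qquad\text{for all }v\neq q\,.
\end{equation}
For such an $\eta$, the vertices of $Y_<$ precede the other vertices of $Y_\le$, and the latter all lie over $x$. By (T3), the following claim finishes the proof.

\medskip
\noindent{\bf Claim.} If $\eta$ is close enough to $\xi\pi$, then $(\LC_tY)^\eta$ is $(d-s-2)$-connected for each vertex $t$ of $Y$ over $x$.

\medskip
\noindent{\em Proof of the Claim.}
Let $I=I(t)$. We have $\LC_tY=\LC_tX\cap\widetilde N$, and this cone is invariant under $\RR^I\cap\widetilde N$. If that subspace is nonzero, the generic function $\eta$ does not vanish on it, and the half-link is contractible by (T2).

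Otherwise \eqref{eq:transverse} gives $M=\RR^I\oplus\widetilde N$, so $|I|=s$ and $\pi(\RR^I)=T$. Write $\hat e$ for the projection of $e$ to $\widetilde N$ along $\RR^I$. Then $\LC_tY$ is the simplicial fan whose cones are spanned by the sets $\{\hat e:e\in J\}$, with $J$ as in \eqref{eq:coneX}. For a vertex $v$ of $G$, let $O_v$ be the set of oriented edges $e$ outside $I$ with $e^-=v$ and $\eta(\hat e)<0$.

Each $O_v$ is nonempty. For $v\ne q$ this follows from \eqref{eq:eta}, since $\delta_v$ lies in $\widetilde N$ and so equals the sum of the $\hat e$ with $e^-=v$ and $e\notin I$. For $v=q$, note that $\xi\pi$ vanishes on $\RR^I$. Thus $\xi\pi(\hat e_0)=\xi\pi(e_0)<0$, and $e_0\in O_q$ once $\eta$ is close to $\xi\pi$.

By (T1), the half-link is homotopy equivalent to the join, over all $v$, of the complexes $\{J\subseteq O_v:|J|\le D_t(v)\}$. Each of these is the $(D_t(v)-1)$-skeleton of a nonempty simplex, so it is $(D_t(v)-2)$-connected. Since $\sum_vD_t(v)=d-|I|=d-s$, the join is $(d-s-2)$-connected.
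\end{proof}

\section{Cones of index $d$}\label{sec:cones}

In this section $C\subseteq\RR^n$ is any cone of index $d$, with a fixed simplicial fan structure. The coordinates are $y_1,\dots,y_n$, and homology has complex coefficients.

\subsection{Intersecting with a cube}
For a cone $\sigma$ of the fan, let $T_\sigma$ be its span. Let $A(\sigma)\subseteq[n]$ be the lexicographically first set of coordinates that restrict to a basis of $T_\sigma^*$. Then $T_\sigma$ is defined by equations
\[
y_b=\sum_{a\in A(\sigma),\ a<b}\mu_{ba}\,y_a\qquad(b\notin A(\sigma))\,.
\]
Replacing each coordinate $y_i$ by $R^{-i}y_i$ multiplies $\mu_{ba}$ by $R^{a-b}$ and preserves the coordinate subspaces. Taking $R$ large, we assume from now on that
\begin{equation}\label{eq:small}
\sum_{a,b}|\mu_{ba}|<1\qquad\text{for every }\sigma\,.
\end{equation}

Let $Q=[-1,1]^n$. By \eqref{eq:small}, the coordinates in $A(\sigma)$ identify $T_\sigma\cap Q$ with $[-1,1]^{A(\sigma)}$, and $|y_b|<1$ on this set for $b\notin A(\sigma)$. For $y$ in the relative interior of $\sigma$ we have $\LC_yC=T_\sigma\times C_\sigma$, where $C_\sigma$ is the part of $\LC_yC$ on which the coordinates in $A(\sigma)$ vanish. If $\Phi\ni y$ is a union of faces of $Q$, then $\LC_y\Phi$ is defined by conditions on those coordinates alone. Therefore
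\begin{equation}\label{eq:product}
\LC_y(C\cap\Phi)=\LC_y(T_\sigma\cap\Phi)\times C_\sigma\,.
\end{equation}

Triangulate $Q$ so that its intersections with $C$ and with all coordinate subspaces are subcomplexes. Fix a generic linear function $\eta$ close to $-(y_1+\dots+y_n)$. It is injective on the vertices. By \eqref{eq:small} and Definition~\ref{def:index}, it has the following properties for every $\sigma$.
\begin{itemize}
\item[(P1)] In the coordinates $y_a$, $a\in A(\sigma)$, all coefficients of $\eta|_{T_\sigma}$ are negative.
\item[(P2)] $C_\sigma^\eta$ is homotopy equivalent to a wedge of spheres of dimension $d-\dim\sigma-1$.
\end{itemize}

\begin{Proposition}\label{prop:link}
The link of $C$ is homotopy equivalent to a wedge of $(d-1)$-spheres.
\end{Proposition}

\begin{proof}
The link is $L=C\cap\partial Q$. It has dimension at most $d-1$, so we must show that it is $(d-2)$-connected. This holds for $L\cap\{\eta<0\}\simeq C^\eta$. By (T3), it is enough to show that $(\LC_yL)^\eta$ is $(d-3)$-connected at each vertex $y$ with $\eta(y)>0$.

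Let $y$ lie in the relative interior of $\sigma$, and put $s=\dim\sigma$ and $K=\LC_y(T_\sigma\cap Q)$. By \eqref{eq:product} and (T2), $(\LC_yL)^\eta\simeq(\partial K)^\eta*C_\sigma^\eta$. If $y$ is not a corner of the cube $T_\sigma\cap Q$, then $\partial K$ is invariant along a coordinate line of $T_\sigma$, so $(\partial K)^\eta$ is contractible by (P1) and (T2). If $y$ is a corner, then $K$ is an orthant. Since $-y\in K$, the function $\eta$ is negative on at least one of its rays. By (T1), $(\partial K)^\eta$ is then homotopy equivalent to a nonempty simplex or to $S^{s-2}$. In all cases it is $(s-3)$-connected, and the join is $(d-3)$-connected by (P2).
\end{proof}

We write $\beta(C)$ for the number of spheres. If $\chi_c$ denotes the Euler characteristic with compact supports, then
\begin{equation}\label{eq:beta}
\beta(C)=(-1)^d(1-\chi(L))=(-1)^d\chi_c\big(C\cap(-1,1)^n\big)\,.
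\end{equation}
Let $Y=C\cap Q$. For $A\subseteq[n]$ put
\[
Q_A=\{y\in Q:y_a=1\text{ for }a\in A\}\,,\qquad Y_A=Y\cap Q_A\,,\qquad Y_A^+=\bigcup_{b\notin A}Y_{A\cup\{b\}}\,.
\]
If $\sigma$ meets $Q_A$, then $A\subseteq A(\sigma)$. So $Y_A$ is empty for $|A|>d$. For $|A|=d$ it is finite, and it is empty unless $A=A(\sigma)$ for some $d$-dimensional $\sigma$.

\begin{Lemma}\label{lem:faces}
$H_j(Y_A,Y_A^+)=0$ for $j\ne d-|A|$.
\end{Lemma}

\begin{proof}
Filter the pair by adding vertices in increasing order of $\eta$. A vertex $y\in Y_A^+$ contributes the homology of the pair $\big((\LC_yY_A)^\eta,(\LC_yY_A^+)^\eta\big)$, shifted up by one. Any other vertex contributes the reduced homology of $(\LC_yY_A)^\eta$, shifted up by one.

Let $y$ lie in the relative interior of $\sigma$. The cone $K=\LC_y(T_\sigma\cap Q_A)$ is a fan of coordinate orthants in $\RR^{A(\sigma)\setminus A}$. By (P1), its rays with $\eta<0$ are the positive coordinate rays indexed by $A'=\{a\in A(\sigma):y_a<1\}$. They span a single cone $K'$ of this fan.

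If $y\in Y_A^+$, then $y_b=1$ for some $b\in A(\sigma)\setminus A$, and $K'\subseteq\LC_y(T_\sigma\cap Q_{A\cup\{b\}})$. By \eqref{eq:product} and (T1), the two half-links retract onto the same complex, so $y$ contributes nothing.

If $y\notin Y_A^+$, then $A'=A(\sigma)\setminus A$. When this set is nonempty, $K^\eta$ is contractible and again $y$ contributes nothing. When it is empty, the half-link is $C_\sigma^\eta$ and $\dim\sigma=|A|$. By (P2), $y$ then contributes only in degree $d-|A|$.
\end{proof}

\subsection{Cones that contain the coordinate subspaces}

\begin{Theorem}\label{thm:cones}
Suppose that $c=n-d\ge1$ and that $C$ contains every coordinate subspace of dimension $r$.
\begin{itemize}
\item[(a)] The lines $\bigwedge^dT_\sigma$, for $\dim\sigma=d$, span a subspace of $\bigwedge^d\RR^n$ of dimension at least $\binom{c+r}{r}$.
\item[(b)] $\beta(C)\ge\sum_{j=0}^r2^j\binom{c-1+j}{j}$.
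\end{itemize}
\end{Theorem}

\begin{proof}
Choose linear forms $\lambda_1,\dots,\lambda_n$ on $\PP^r=\PP^r_\CC$ such that at most $r$ of them vanish at any point, and write $\lambda_B=\prod_{i\in B}\lambda_i$. For a simplex $\tau$ of $Q$, let $B(\tau)$ be the set of $i$ such that $y_i$ is not identically $1$ on $\tau$. To a subcomplex $Y'\subseteq Q$ we attach the complex of vector bundles $\cK(Y')$ on $\PP^r$ which has
\[
\bigoplus_{\tau\subseteq Y',\ \dim\tau=j}\cO(-|B(\tau)|)
\]
in cohomological degree $-j$. The component of the differential from $\tau$ to a facet $\tau'$ is $\lambda_{B(\tau)\setminus B(\tau')}$ times the simplicial incidence sign. Multiplication by $\lambda_{B(\tau)}$ on the summand of each vertex $\tau$ defines an augmentation $\cK(Y')\to\cO$.

Let $Y^0\subseteq Y$ be the set of points of $Q$ with at most $r$ nonzero coordinates.

\medskip
\noindent{\bf Claim.} $\cK(Y^0)\to\cO$ is a quasi-isomorphism.

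\medskip
\noindent{\em Proof of the Claim.}
A bounded complex of vector bundles is exact if all its fibers are. Let $p\in\PP^r$ and $Z=\{i:\lambda_i(p)=0\}$, so that $|Z|\le r$. In the fiber at $p$, rescale the basis vectors to absorb the nonzero values $\lambda_i(p)$. The augmented complex then splits as a direct sum according to the set $A=Z\setminus B(\tau)$. Put $Y^0_A=Y^0\cap Q_A$. The summand for $A=Z$ is the augmented chain complex of $Y^0_Z$. The summand for $A\subsetneq Z$ is the chain complex of the pair
\[
\Big(Y^0_A,\ \bigcup_{i\in Z\setminus A}Y^0_{A\cup\{i\}}\Big)\,.
\]
For each $A\subseteq Z$, the set $Y^0_A$ is star-shaped about the center of $Q_A$, because $|A|\le r$. By the nerve lemma, the displayed unions are contractible too. So every summand is exact, and the claim follows.

\medskip
The augmentation of $\cK(Y^0)$ factors through $\cK=\cK(Y)$. Hence, for every vector bundle $\cF$, the map on hypercohomology
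\begin{equation}\label{eq:onto}
\HH^0(\PP^r,\cK\otimes\cF)\longrightarrow H^0(\PP^r,\cF)
\end{equation}
is surjective.

Let $\cK^{(j)}\subseteq\cK$ be the subcomplex formed by the simplices with $|B(\tau)|\le c+j$. Then $\cK^{(-1)}=0$ and $\cK^{(d)}=\cK$. The quotient $\cK^{(j)}/\cK^{(j-1)}$ is the sum of the chain complexes of the pairs $(Y_A,Y_A^+)$ with $|A|=d-j$, tensored with $\cO(-c-j)$. Put
\[
b_j=\sum_{|A|=d-j}\dim H_j(Y_A,Y_A^+)\,.
\]
By Lemma~\ref{lem:faces},
\begin{equation}\label{eq:graded}
\HH^0\big((\cK^{(j)}/\cK^{(j-1)})\otimes\cF\big)\cong H^j\big(\PP^r,\cF(-c-j)\big)^{\oplus b_j}\,.
\end{equation}

We recall Bott's formula \cite[Chapter I, \S1.1]{OSS}. For $0\le i\le r$, the group $H^j(\PP^r,\Omega^i(k))$ vanishes except in three cases: $j=0$ and $k>i$, when its dimension is $\binom{k+r-i}{k}\binom{k-1}{i}$; $j=i$ and $k=0$, when its dimension is $1$; and $j=r$ and $k<i-r$. Take $\cF=\Omega^i(c+i)$. Then $\cF(-c-j)=\Omega^i(i-j)$, so \eqref{eq:graded} vanishes for $j\ne i$ and has dimension $b_i$ for $j=i$. By \eqref{eq:onto},
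\begin{equation}\label{eq:betti}
b_i\ge\binom{c+r}{c+i}\binom{c+i-1}{i}=\sum_{j=i}^r\binom ji\binom{c-1+j}{j}\qquad(0\le i\le r)\,.
\end{equation}
The equality follows by summing $\binom ji\binom{c-1+j}{j}=\binom{c+i-1}{i}\binom{c-1+j}{c-1+i}$ over $j$.

\medskip
(a) For $i=0$, the vanishing just noted shows that $\HH^0(\cK^{(0)}(c))\to H^0(\PP^r,\cO(c))$ is surjective. The complex $\cK^{(0)}$ has one summand $\cO(-c)$ for each point of each $Y_A$ with $|A|=d$. So the forms $\lambda_{[n]\setminus A(\sigma)}$, for $\dim\sigma=d$, span all forms of degree $c$. In particular, at least $\binom{c+r}{r}$ different sets $A(\sigma)$ of size $d$ occur. Now $A(\sigma)$ indexes the lexicographically first nonzero Pl\"ucker coordinate of $T_\sigma$. Lines $\bigwedge^dT_\sigma$ with distinct sets $A(\sigma)$ are therefore linearly independent.

\medskip
(b) By Lemma~\ref{lem:faces},
\[
\sum_jb_j=(-1)^d\sum_A(-1)^{|A|}\chi_c(Y_A\setminus Y_A^+)=(-1)^d\int_C\prod_{i=1}^n\varphi(y_i)\,d\chi_c\,,
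\]
where $\varphi=\mathbf 1_{[-1,1)}-\mathbf 1_{\{1\}}$, and the integral is the linear extension of $\chi_c$ to combinations of indicator functions. By \eqref{eq:betti}, this number is at least $\sum_{j=0}^r2^j\binom{c-1+j}{j}$.

Our hypotheses, including \eqref{eq:small}, are preserved when signs of coordinates are changed. So the same bound holds with $\prod_i\varphi(\pm y_i)$, for each of the $2^n$ choices of signs. Since $\varphi(y)+\varphi(-y)=2\cdot\mathbf 1_{(-1,1)}(y)$, the average of these $2^n$ numbers is $\beta(C)$, by \eqref{eq:beta}.
\end{proof}

\section{Semibreak divisors in classes of given rank}\label{sec:main}

\subsection{The local structure of effective loci}

\begin{Theorem}\label{thm:CM}
Let $0\le d\le g$. Suppose that the local cone $C$ of $W_d$ at some point is invariant under a subspace $T$ of dimension $s$. Then the link of $C/T$ is homotopy equivalent to a wedge of $(d-s-1)$-spheres. In particular, this holds for the link of an $s$-simplex in any triangulation of $W_d$ by affine simplices.
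\end{Theorem}

\begin{proof}
Combine Theorem~\ref{thm:index}, Remark~\ref{rmk:hereditary} and Proposition~\ref{prop:link}. For the last statement, take a point in the relative interior of the simplex, and let $T$ be the direction space of the simplex.
\end{proof}

Now fix $[D]\in W_d$, a lift $x\in\widetilde W$ of it, and a simplicial fan structure on $C=\LC_x\widetilde W$.

\begin{Lemma}\label{lem:facets}
The spans $T_\sigma$ of the $d$-dimensional cones of $C$ are exactly the spaces $\langle\pi(e_1),\dots,\pi(e_d)\rangle$ given by markings of divisors in $|D|$. Hence $F[D]=\sum_{\dim\sigma=d}\bigwedge^dT_\sigma$.
\end{Lemma}

\begin{proof}
Sliding the chips of a marked divisor along their segments sweeps out a $d$-dimensional convex cone in $C$ with the stated span. Since $\dim C\le d$, this span is some $T_\sigma$.

Conversely, by Lemma~\ref{lem:fibers}, near $x$ the set $\widetilde W$ is covered by finitely many images of closed boxes of $X$, each containing $x$. So a $d$-dimensional $T_\sigma$ equals $\pi(\RR^I)$, where $\RR^I$ is the direction space of a $d$-dimensional closed box of $X$ that contains a point $t$ over $x$. On this box, $D_t$ consists of one chip on each closed edge of $I$. Thus $I$ is a marking of $D_t\in|D|$.
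\end{proof}

\begin{Remark}
In the language of \cite{IKMZ}, $F[D]$ is the top multi-tangent space of $W_d$ at $[D]$. By Proposition~\ref{prop:upper}, the sum in Theorem A is therefore an invariant of the germ of $W_d$, like the multiplicity in Kempf's theorem.
\end{Remark}

\subsection{The Riemann--Kempf inequalities}

\begin{Theorem}\label{thm:main}
Let $0\le d\le g$, and let $[D]\in W_d$ have rank $r$.
\begin{itemize}
\item[(a)] $\sum_{D'\in|D|}m(D')\ge\binom{g-d+r}{r}$.
\item[(b)] If $d<g$, the link of $[D]$ in $W_d$ is homotopy equivalent to a wedge of at least $\sum_{j=0}^r2^j\binom{g-d-1+j}{j}$ spheres of dimension $d-1$.
\end{itemize}
\end{Theorem}

\begin{proof}
For $d=g$, part (a) is the existence of a break divisor in $|D|$. Let $d<g$, and identify $U$ with $\RR^g$ using the basis $\pi(f_1),\dots,\pi(f_g)$ of \S\ref{sec:mult}. Let $Z\subseteq[g]$ have $r$ elements, and let $u=\sum_{i\in Z}u_i\pi(f_i)$ be small. Then $u=[E'-E]$, where $E$ and $E'$ each consist of one chip on every $f_i$ with $i\in Z$. Since $|D-E|\neq\emptyset$, the class $[D]+u$ is effective. So $C$ contains every coordinate subspace of dimension $r$.

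By Theorem~\ref{thm:index} and Remark~\ref{rmk:hereditary}, $C$ has index $d$, so Theorem~\ref{thm:cones} applies. Its part (b) is our part (b). Its part (a), together with Lemma~\ref{lem:facets} and Proposition~\ref{prop:upper}, gives our part (a).
\end{proof}

\subsection{Prescribed completions}

\begin{Theorem}\label{thm:exchange}
Let $P$ be any marked break divisor, and let $[D]\in W_d$ have rank $r$. Let $\cB$ be the family of sets $B\subseteq[g]$ of size $g-d$ with $F[D]\wedge\omega_B\neq0$.
\begin{itemize}
\item[(a)] For each $B\in\cB$ there is a unique $D_B\in|D|$ such that $D_B+P_B$ is a break divisor. Every semibreak divisor in $|D|$ is one of the $D_B$.
\item[(b)] $|\cB|\ge\binom{g-d+r}{r}$.
\item[(c)] Any two members of $\cB$ are joined within $\cB$ by exchanges of one element.
\end{itemize}
\end{Theorem}

\begin{proof}
Part (a) follows from Lemma~\ref{lem:complete} and the uniqueness of break divisors. The coordinates indexed by $\cB$ embed $F[D]$ in $\RR^{\cB}$, so (b) follows from Theorem~\ref{thm:main} and Proposition~\ref{prop:upper}.

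For (c), let $\cB_\sigma$ be the family of sets $B$ such that the $\pi(f_i)$, $i\in B$, form a basis of $U/T_\sigma$. It is connected under exchanges, being the set of bases of a matroid. By Lemma~\ref{lem:facets}, $\cB$ is the union of the $\cB_\sigma$ with $\dim\sigma=d$. By Theorem~\ref{thm:CM}, the link of $C$ is a Cohen--Macaulay complex, so $C$ is connected in codimension one (see \cite[\S11]{Bjorner}). It remains to treat two $d$-dimensional cones $\sigma,\sigma'$ with a common facet $\rho$. Let $B\in\cB_\sigma$. For some $i$, the set $B\cup\{i\}$ gives a basis of $U/T_\rho$. It therefore contains a member of $\cB_{\sigma'}$, which differs from $B$ by at most one exchange.
\end{proof}

\begin{Remark}
If all edges of a model have length $1$ and $D$ is supported on its vertices, then so is every semibreak divisor in $|D|$, by \cite[Theorem C]{GST}. Theorems A and B therefore also hold for finite graphs.
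\end{Remark}

\section{Sharpness of the bounds}\label{sec:sharp}

Let $\Gamma_g$ be the following chain of loops. Take disjoint circles $L_1,\dots,L_g$, each a copy of $\RR/2\ZZ$, with points $v_b=0$ and $w_b=1$ on $L_b$. Join $w_b$ to $v_{b+1}$ by a bridge, for each $b<g$. Divisor classes on chains of loops are described in \cite{Pflueger}; we work out the case we need directly.

Let $\rho_b\colon\Gamma_g\to L_b$ be the nearest point retraction. By the Abel--Jacobi theorem, the sums $z_b(D)=\sum_pD(p)\rho_b(p)$ identify $\Pic^d(\Gamma_g)$ with $(\RR/2\ZZ)^g$. A semibreak divisor of degree $d$ consists of one chip on each of $d$ different circles, and its multiplicity is $1$. Put $c=g-d$, and let $B=\{b_1<\dots<b_c\}$ index the empty circles. Counting the chips to the right of $L_{b_j}$ gives
\begin{equation}\label{eq:chain}
z_{b_j}\equiv d-b_j+j\pmod 2\qquad(1\le j\le c)\,.
\end{equation}
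The other coordinates are arbitrary, and they determine the positions of the chips. So a class has exactly one semibreak representative for each $B$ satisfying \eqref{eq:chain}. Since every effective class has such a representative, the local cone of $W_d$ at the class is the union of the subspaces $\{y:y_b=0\text{ for }b\in B\}$ over these $B$.

\begin{Theorem}\label{thm:sharp}
\begin{itemize}
\item[]
\item[(a)] Let $0\le 2r\le d<g$. There is a class of degree $d$ and rank $r$ on $\Gamma_g$ for which equality holds in both parts of Theorem~\ref{thm:main}.
\item[(b)] Let $0\le d\le g$. On some graph of genus $g$, some class of degree $d$ contains $\binom gd$ semibreak divisors.
\item[(c)] On $\Gamma_3$ there are classes of ranks $0$ and $1$ at which $W_2$ has the same local cone.
\end{itemize}
\end{Theorem}

\begin{proof}
(a) Put $n=c+2r\le g$. Let $q_b$ be the point $\frac12$ of $L_b$, and let
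\[
D=2r(v_1)+\sum_{b>n}(q_b)\,.
\]
This divisor has degree $d$. We have $2(v_1)\sim(p)+(-p)$ for $p$ on a circle, and $2(v_1)\sim2(p)$ for $p$ on a bridge. So $D$ has rank at least $r$.

Now $z_b(D)\equiv d$ for $b\le n$, while $z_b(D)$ is not an integer for $b>n$. Hence \eqref{eq:chain} holds exactly when
\[
b_j=j+2k_j\qquad\text{with }0\le k_1\le\dots\le k_c\le r\,.
\]
Call such sets $B$ \emph{good}. There are $\binom{c+r}{r}$ of them. Since $c\ge1$, Theorem~\ref{thm:main}(a) shows that the rank is exactly $r$, and equality holds there.

Decompose the local cone $C$ into relatively open orthants. By \eqref{eq:beta},
\[
\beta(C)=(-1)^d\sum_S(-2)^{|S|}\,,
\]
where $S$ runs over the subsets of $[g]$ that are disjoint from some good set. To each such $S$ assign a good set greedily: with $b_0=0$, let $b_j$ be the least integer outside $S$ that exceeds $b_{j-1}$ and has the parity of $j$. A set $S$ is assigned to $B$ exactly when it avoids $B$ and contains, for each $j$, all $b\equiv j\pmod2$ with $b_{j-1}<b<b_j$. This forces $k_c$ elements into $S$ and leaves $d-k_c$ free. So $B$ contributes
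\[
(-1)^d(-2)^{k_c}(1-2)^{d-k_c}=2^{k_c}\,.
\]
There are $\binom{c-1+j}{j}$ good sets with $k_c=j$, so equality holds in Theorem~\ref{thm:main}(b).

\medskip
(b) Join a point $o$ to each of $g$ disjoint circles by a bridge. The divisor $d(o)$ is equivalent to the sum of any $d$ of the $g$ points where the bridges meet the circles. Each such sum is semibreak.

\medskip
(c) For $p\in L_2$, the divisor $(w_1)+(p)$ on $\Gamma_3$ has coordinates $(0,p,0)$. By \eqref{eq:chain}, the local cone of $W_2$ at its class is $\{y_1y_3=0\}$ whenever $p\ne1$. For $p=0$ the class is that of $2(v_1)$, which has rank $1$ by (a). For $p=\frac12$, subtracting $(q_1)$ leaves a class of degree $1$ with two nonintegral coordinates. A single point has at most one, so the rank is $0$.
\end{proof}

\begin{Remark}
In (a) and (b) all multiplicities equal $1$, but in general they cannot be dropped from the lower bound. Let $\Gamma$ consist of two vertices $u,v$ joined by $g+1$ edges, with $g\ge3$. The divisor $D=(u)+(v)$ has rank $1$. Every other member of $|D|$ has both chips on one open edge, so $D$ is the only semibreak divisor in its class, while $\binom{g-d+r}{r}=g-1$.
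\end{Remark}

\end{document}
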